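\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\U}{{\rm U}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Invariant theory of quantum $G_2$ for all $q$]
{Fundamental theorems of invariant theory for ${\rm U}_q(G_2)$
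over any ring and for all $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16T20, 13A50}
\keywords{quantum groups, braided symmetric algebras, invariant theory,
arc diagrams, octonions}

\begin{abstract}
We determine the ${\rm U}_q(G_2)$-invariants in the braided symmetric algebra
of $m$ copies of the $7$-dimensional module, over any commutative ring and for
any invertible $q$. We give generators, a monomial basis and a presentation.
Over a field and for $m\ge4$, the largest degree of a minimal generator is $3$
if $q^4\ne1$, is $4$ if $q^2=1\ne-1$, and is $m$ if $q^2=-1$. Except in the last
case, ordered monomials in invariants of degree at most $4$ span all invariants.
This extends the first fundamental theorem of Hu and Zhang from generic $q$ to
all parameters, and answers their question on PBW sets with the optimal bound.
As an application, norms and traces generate the $G_2$-invariants of several
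octonions in every characteristic, including two.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent 1.1.
Let $V$ be the $7$-dimensional simple module for ${\rm U}_q(G_2)$ over
$\CC(q)$, and let $S_q(V)$ be its quantum symmetric algebra. Working in the
framework of \cite{LZZ}, Hu and Zhang \cite{HZ} obtained a first fundamental
theorem (FFT) for the braided tensor power $S_q(V)^{\ot m}$: its invariants are
generated by quadratic elements $\Phi^{(i,j)}$ and cubic elements
$\Psi^{(r,s,t)}$.

Their work leaves three questions open. The first is what happens when $q$ is
specialised, for instance to a root of unity or in positive characteristic. The
second is to find a complete set of relations, that is, a second fundamental
theorem (SFT). The third concerns \emph{PBW sets}, which are minimal ordered
sets of homogeneous invariants whose ordered monomials span all invariants. It
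is suggested in \cite[\S5.5.2]{HZ} that such a set needs elements of degree $5$
and perhaps $6$, and that there should be a degree bound independent of $m$.
This paper treats all three questions.

\medskip\noindent 1.2.
For the group $G_2$ over $\CC$, both fundamental theorems are due to Schwarz
\cite{S}. Zubkov and Shestakov \cite{ZS} extended the FFT to odd
characteristic. In characteristic two, Lopatin and Zubkov found separating
invariants, and recorded that generators were not known \cite{LoZ1,LoZ2}.

For generic $q$, the invariant tensors of $V$ are described by Kuperberg's webs
\cite{Ku}; see also \cite{LZ,M,W}. A result of Ostrik and Snyder, quoted in
\cite{SS}, extends this description to complex roots of unity of order outside
$\{3,4,6,8,16,24\}$. These results concern a tensor category, in which one may
contract indices. That operation is not available in the algebra of invariants.

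\medskip\noindent 1.3.
The algebra $S_q(V)^{\ot m}$ has a natural form $\cA$ over
$\Z=\mathbb Z[q,q^{-1}]$, on which Lusztig's divided power algebra acts. For a
commutative ring $k$ with a unit $q$, let $A_k$ be the algebra of invariants in
$k\ot_\Z\cA$. We construct quadratic invariants $\theta_1,\dots,\theta_m$, and
a multilinear invariant $\Omega^I$ for each $I\subseteq\{1,\dots,m\}$ with
$|I|\ge2$. Those of degrees $2$ and $3$ are rescalings of the generators in
\cite{HZ}. We prove the following.

\begin{enumerate}[(i)]
\item The $\theta_i$ and $\Omega^I$ generate $A_k$ for all $k$ and $q$. Over a
field, a minimal generating set consists of the $\theta_i$ and the $\Omega^I$
with
\[
|I|\le3\ \text{ if } q^4\ne1,\qquad
|I|\le4\ \text{ if } q^2=1\ne-1,\qquad
|I|\le m\ \text{ if } q^2=-1
\]
(Theorem \ref{FFT}).
\item If $q^2+1$ is invertible, the $\theta_i$ and the $\Omega^I$ with
$|I|\le4$ form a PBW set (Theorem \ref{FFT} and Section \ref{comments}).
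\item The algebra $A_k$ has a monomial basis described by arc diagrams without
enhanced $3$-crossings (Theorem \ref{basis}). Apart from the evident relations
involving the $\theta_i$, it is presented by straightening relations for
products of two and three generators (Theorem \ref{SFT}). Over $\CC(q)$,
relations of degree at most $8$ suffice, and this bound is sharp
(Corollary \ref{eight}).
\item Norms and traces generate the $G_2$-invariants of $m$ octonions in every
characteristic (Corollary \ref{oct}).
\end{enumerate}

\medskip\noindent 1.4.
The main idea is a degeneration to $\mathfrak{sl}_2$. Under the short simple
root, $V$ splits into summands of dimensions $2,3,2$. We use this to filter
$\cA/(\theta_1,\dots,\theta_m)$ so that leading terms multiply, up to powers of
$q$, in the algebra of quantum $2\times3m$ matrices. The leading term of
$\Omega^I$ is a chain of $2\times2$ minors. The Pl\"ucker relations straighten
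products of such chains, and a count shows that every invariant is accounted
for. Nothing is inverted in this argument. The factors $q^2+1$ and $q^4-1$
appear only when we discard generators.

\medskip\noindent 1.5.
Several ideas come from earlier work. Straightening laws were used for
characteristic free invariant theory by De Concini and Procesi \cite{DP}.
Enhanced crossings are taken from \cite{CDDSY}. The multilinear case of the
count in Lemma \ref{count} is due to Bostan, Tirrell, Westbury and Zhang
\cite{BTWZ}. Our argument at $q^2=-1$ is modelled on the substitution of the
identity matrix in modular matrix invariants \cite{DKZ}. From \cite{HZ} we use
the structure of $S_q(V)$, but not the FFT.

Throughout, $[n]=(q^n-q^{-n})/(q-q^{-1})$, and $k$ is a commutative
$\Z$-algebra.

\section{Background material}

\subsection{The standard module over $\Z$}
Let $\alpha_1,\alpha_2$ be the simple roots, with $\alpha_1$ short and
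$(\alpha_1,\alpha_1)=2$. Let $\U$ be the $\Z$-form of ${\rm U}_q(G_2)$
generated by the $K_i^{\pm1}$ and the divided powers $E_i^{(n)},F_i^{(n)}$. As
in \cite{HZ},
\[
\Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad \Delta(F_i)=F_i\ot1+K_i^{-1}\ot F_i.
\]
The module $V=V_{\lambda_1}$ has a basis $w_a$, $-3\le a\le3$, with weights
\[
\varepsilon_0=0,\quad \varepsilon_1=\alpha_1,\quad
\varepsilon_2=\alpha_1+\alpha_2,\quad
\varepsilon_3=2\alpha_1+\alpha_2=\lambda_1,\quad
\varepsilon_{-a}=-\varepsilon_a.
\]
If $\varepsilon_{a+1}-\varepsilon_a=\alpha_i$, then $E_iw_a=w_{a+1}$ and
$F_iw_{a+1}=w_a$, except that $E_1w_{-1}=F_1w_1=[2]w_0$. The remaining actions
of $E_i,F_i$ on the basis are zero. The $\Z$-span $W$ of the $w_a$ is the dual
of the Weyl lattice of highest weight $\lambda_1$.

In explicit formulae we abbreviate $w_a\ot w_b$ to $w_aw_b$. The invariants of
$V\ot V$ are spanned by
\begin{equation}\label{cup}
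\begin{aligned}
c={}&q^4w_3w_{-3}-q^3w_2w_{-2}+w_1w_{-1}-[2]w_0w_0\\
&+q^{-2}w_{-1}w_1-q^{-5}w_{-2}w_2+q^{-6}w_{-3}w_3.
\end{aligned}
\end{equation}
Let $\langle\ ,\ \rangle$ be the invariant form inverse to $c$. Thus
$\langle w_0,w_0\rangle=-1/[2]$, and $\langle w_a,w_{-a}\rangle$ is a unit of
$\Z$ for $a\ne0$.

The \emph{level} of a weight is its coefficient of $\alpha_2$. Write $e(a)$ for
the level of $\varepsilon_a$. Let $\U_1\subset\U$ be the quantum
$\mathfrak{sl}_2$ of the root $\alpha_1$. It preserves levels, and the
summands of $W$ of levels $1,0,-1$ have ranks $2,3,2$.

The braiding $\check R$ acts on the summands
$V_{2\lambda_1},V_{\lambda_2},V_{\lambda_1},V_0$ of $V\ot V$ by
$q^2,-1,-q^{-6},q^{-12}$ respectively. The product formula for the
quasi-$R$-matrix \cite[8.30]{J} shows that it is defined over $\Z$ and that
\begin{equation}\label{R}
\check R(w_a\ot w_b)=q^{(\varepsilon_a,\varepsilon_b)}w_b\ot w_a
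+(q^2-1)\sum_{n>0}\rho_{ab}^n\,w_{b-n}\ot w_{a+n},\qquad \rho_{ab}^n\in\Z.
\end{equation}
The terms with $e(a+n)=e(a)$, including the first, form the braiding of $\U_1$,
up to a power of $q$ depending only on $e(a)$ and $e(b)$.

\subsection{Invariants and change of rings}
By a \emph{lattice} we mean a weight module $N$ for $\U$ which is free of
finite rank over $\Z$. Put $N_k=k\ot_\Z N$. An element of $N_k$ is
\emph{invariant} if it has weight zero and is killed by all
$E_i^{(n)},F_i^{(n)}$ with $n>0$. We call $N$ \emph{good} if $N^*$ has a
filtration whose quotients are Weyl lattices.

We use the following consequence of the theory of based modules
\cite[\S\S27.1, 27.3]{L}, \cite{Ka}. A tensor product of Weyl lattices has a
filtration whose quotients are Weyl lattices, and whose first term is generated
by the product of the highest weight vectors. Hence tensor products of good
lattices are good, and so is the image of $W^{\ot d}$ in $V_{d\lambda_1}$.

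\begin{lemma}\label{change}
If $N$ is good, then $(N_k)^{\U}=k\ot_\Z N^{\U}$.
\end{lemma}
\begin{proof}
Let $C$ be the largest trivial quotient of $N^*$, so that
$(N_k)^{\U}={\rm Hom}_\Z(C,k)$. Taking this quotient is right exact, and gives
zero on a Weyl lattice of non-zero highest weight. So $C$ is generated by
$\dim (N_{\CC(q)})^{\U}$ elements. This number is also its rank, so $C$ is
free.
\end{proof}

\section{Structure of braided symmetric algebras}

\subsection{Integral forms}
By definition $S_q(V)$ is the tensor algebra of $V$ modulo the ideal generated
by $V_{\lambda_2}\oplus V_{\lambda_1}\subset V\ot V$. Let $X_a$ and $\Phi$ be
the images of $w_a$ and $c$. By \cite[Lemma 3.2, Theorem 3.3]{HZ},
\[
S_q(V)=\CC(q)\Phi\oplus\bigoplus_{d\ge0}V_{d\lambda_1},\qquad
\Phi X_a=X_a\Phi=0.
\]
Let $S$ be the $\Z$-subalgebra generated by the $X_a$, and let $H$ be its image
in $S_q(V)/\CC(q)\Phi$. By \eqref{R}, the following hold in $H$:
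\begin{align}
X_aX_b&=q^{-2}\mult\check R(w_a\ot w_b)\qquad(a>b),\label{rule1}\\
X_0^2&=\sum_{n>0}\rho_{00}^nX_{-n}X_n.\label{rule2}
\end{align}
Here \eqref{rule2} is the relation $\mult(q^2-\check R)(w_0\ot w_0)=0$ divided
by $q^2-1$. Call $X_{a_1}\cdots X_{a_d}$ \emph{standard} if
$a_1\le\dots\le a_d$ and $0$ occurs at most once. Define
\[
\theta=X_0^2-\sum_{n>0}\rho_{00}^nX_{-n}X_n\in S.
\]

\begin{lemma}\label{standard}
The standard monomials form a $\Z$-basis of $H$. The element $\theta$ is a
non-zero multiple of $\Phi$, and the kernel of $S\to H$ is $\Z\theta$.
\end{lemma}
\begin{proof}
Compare sequences of indices by their last differing entry. Both rules replace
a monomial by larger ones, so the standard monomials span $H$. In degree $d$
their number is $\binom{d+5}5+\binom{d+4}5=\dim V_{d\lambda_1}$, so they are a
basis.

In $S_q(V)$, the map $\mult(q^2-\check R)$ is a non-zero multiple of
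$\langle\ ,\ \rangle\Phi$. Evaluating at $w_0\ot w_0$ identifies it with
$-(q^2-1)[2]\langle\ ,\ \rangle\theta$. Both rules therefore hold in $S$ modulo
the ideal $\Z\theta$, which proves the rest.
\end{proof}

Let $\cA=S^{\ot m}$ and $\ol\cA=H^{\ot m}$ be the braided tensor powers. Write
$X_{ia}$ and $\theta_i$ for the copies of $X_a$ and $\theta$ in the $i$-th
factor. For $i<j$,
\begin{equation}\label{rule3}
X_{ja}X_{ib}=q^{(\varepsilon_a,\varepsilon_b)}X_{ib}X_{ja}
+(q^2-1)\sum_{n>0}\rho_{ab}^nX_{i,b-n}X_{j,a+n}.
\end{equation}
Both algebras are graded by multidegrees $\bd=(d_1,\dots,d_m)$, and their
components are good lattices. Put $A=\cA^{\U}$ and $\ol A=\ol\cA^{\U}$. By
Lemma \ref{change}, $A_k$ and $\ol A_k$ are the full algebras of invariants of
$\cA_k$ and $\ol\cA_k$. The $\theta_i$ are central. For
$L\subseteq\{1,\dots,m\}$ put $\theta_L=\prod_{i\in L}\theta_i$.

\begin{lemma}\label{lift}
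Suppose that the images of some multihomogeneous elements $M\in A_k$ span
$\ol A_k$. Then the products $\theta_LM$, where $M$ has degree zero in every
$i\in L$, span $A_k$. The same holds for bases.
\end{lemma}
\begin{proof}
Filter $\cA_k$ by the powers of the nilpotent ideal
$(\theta_1,\dots,\theta_m)$. The associated graded module is
$\bigoplus_L\theta_L\bigotimes_{i\notin L}H_k$. The leading term of an
invariant is invariant, so it can be cancelled by a combination of the given
products. In the case of a basis, their leading terms are independent.
\end{proof}

\subsection{Degeneration to quantum matrices}
Let $Q=\Z\langle x,y\rangle/(yx-qxy)$ be the quantum plane. It is a
$\U_1$-module algebra, with $x$ of weight $1$ and $y=F_1x$. Introduce $3m$
\emph{slots}
\[
1^-<1^0<1^+<2^-<\dots<m^-<m^0<m^+,
\]
which we also number $1,\dots,3m$. Let $\cB$ be the braided tensor product of
one copy of $Q$ for each slot. For $s<t$ its relations are
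\[
x_tx_s=qx_sx_t,\quad y_ty_s=qy_sy_t,\quad x_ty_s=y_sx_t,\quad
y_tx_s=x_sy_t+(q-q^{-1})y_sx_t.
\]
This is the algebra of quantum $2\times3m$ matrices. It is graded by
\emph{slot degrees} $\bn=(n_s)$. Define $\xi_{ia}\in\cB$ by
\[
\begin{array}{c|ccccccc}
a&-3&-2&-1&0&1&2&3\\ \hline
\xi_{ia}&y_{i^-}&x_{i^-}&y_{i^0}^2&x_{i^0}y_{i^0}&x_{i^0}^2&y_{i^+}&x_{i^+}
\end{array}
\]
The map $w_a\mapsto\xi_{ia}$ is $\U_1$-linear. For a monomial $M$ in the
$X_{ia}$, let $\xi(M)$ be the corresponding product of the $\xi_{ia}$. The
algebra $\ol\cA$ has a basis of standard monomials, namely the tensor products
of those of $H$. Up to powers of $q$, the map $\xi$ sends them to distinct
members of the monomial basis of $\cB$.

Give $X_{ia}$ the \emph{height} $-3i\,e(a)-|e(a)|$. The height of a monomial
$M$ depends only on the slot degree $\bn$ of $\xi(M)$, and is denoted by
$\omega(\bn)$. Let $\cF_\omega\subset\ol\cA$ be the span of the standard
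monomials of height at most $\omega$. Define $\phi_\omega:\cF_\omega\to\cB$ to be
$\xi$ on those of height $\omega$, and zero on $\cF_{\omega-1}$. For $b\in\cB$
of slot degree $\bn$, we say that $f\in\ol\cA$ \emph{has symbol} $b$ if
$f\in\cF_{\omega(\bn)}$ and $\phi_{\omega(\bn)}(f)\in q^{\mathbb Z}b$.

\begin{proposition}\label{symbol}
If $f$ and $f'$ have symbols $b$ and $b'$, then $ff'$ has symbol $bb'$.
\end{proposition}
\begin{proof}
Any monomial is reduced to standard ones by \eqref{rule1}, \eqref{rule2} and
\eqref{rule3}. The process terminates as in Lemma \ref{standard}.

Consider a term of one of these rules in which one level is lowered by $l>0$
and the other is raised by $l$. In \eqref{rule3}, the height changes by at most
$-3(j-i)l+2l<0$. In \eqref{rule1} and \eqref{rule2}, such a term requires
$e(a)=e(b)=0$, and the height drops by $2$. All other terms preserve the
height. Now replace each $X$ by the corresponding $\xi$ in these other terms.

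If the two factors lie in slots $s>t$, we obtain their commutation rule in
$\cB$, multiplied by some $q^{N(s,t)}$ depending only on the slots. If they lie
in the same slot, we obtain a true identity in $Q$. Indeed, multiplication in
$Q$ factors through the top $\U_1$-component of the tensor square, and the
level preserving part of $\check R$ acts there by $q^2$, because
$\varepsilon_3,\varepsilon_1,\varepsilon_{-2}$ are short roots. This also
covers \eqref{rule2}, since $Q$ is torsion free.

Hence every monomial $M$ of height $\omega$ lies in $\cF_\omega$ and satisfies
$\phi_\omega(M)=q^N\xi(M)$. Here $N$ is the sum of the $N(s,t)$ over the pairs
of factors of $M$ whose slots occur in decreasing order. This exponent is the
same for all products of a leading monomial of $f$ with a leading monomial of
$f'$. The claim follows.
\end{proof}

\section{Diagrammatics for the leading terms}

\subsection{Arc diagrams}
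For slots $s<t$ put $p_{st}=x_sy_t-q^{-1}y_sx_t$, and put $p_{ss}=0$. These
quantum minors satisfy the usual relations (see \cite{KLR}, with $q$ inverted):
for $s<t<u<v$,
\begin{align}
p_{su}p_{tv}&=q\,p_{st}p_{uv}+q^{-1}p_{sv}p_{tu},\label{pl}\\
p_{tv}p_{su}&=p_{su}p_{tv}+(q-q^{-1})p_{sv}p_{tu}.\label{comm}
\end{align}
The arcs $(s,u)$ and $(t,v)$ are said to \emph{cross}. Minors whose arcs do not
cross commute up to a power of $q$.

A \emph{diagram} $\Gamma$ is a finite multiset of arcs $(s,t)$ with $s<t$. We
write $p^\Gamma$ for the product of its minors in some order, and set
$\chi(\Gamma)=\sum_{(s,t)\in\Gamma}st$. Let $n_s$ be the number of arcs with an
end at $s$, and let $r_s$ be the number of arcs $(u,v)$ with $u\le s<v$. The
pair $(\bn,\br)$ is the \emph{shape} of $\Gamma$. The numbers of arcs starting
and ending at $s$ are $\frac12(n_s\pm(r_s-r_{s-1}))$.

An \emph{$\bn$-path} is a sequence of integers $\bh=(h_0,\dots,h_{3m})$ with
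$h_0=h_{3m}=0$ and
\[
|h_s-h_{s-1}|\le n_s\le h_s+h_{s-1},\qquad h_s-h_{s-1}\equiv n_s\pmod2.
\]
If $(\bn,\br)$ is a shape then $\br$ is an $\bn$-path. The converse is seen by
building a diagram from left to right.

An \emph{enhanced $3$-crossing} is a triple of arcs
$(s_1,t_1),(s_2,t_2),(s_3,t_3)$ with
\[
s_1<s_2<s_3\le t_1<t_2<t_3.
\]
A diagram containing none is called \emph{admissible}.

\begin{lemma}\label{straight}
Work modulo the span of the products $p^{\Gamma'}$, where $\Gamma'$ has the
same shape as $\Gamma$ and $\chi(\Gamma')<\chi(\Gamma)$. Then
\begin{enumerate}[(a)]
\item $p^\Gamma$ is independent of the order of its factors, up to a power of
$q$;
\item $p^\Gamma$ is zero if $\Gamma$ is not admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{comm}, since $sv+tu<su+tv$. For (b), use (a) to
make the factors of an enhanced $3$-crossing adjacent. By \eqref{pl},
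\begin{align*}
p_{s_1t_1}p_{s_2t_2}&\in\Z p_{s_1t_2}p_{s_2t_1}+\Z p_{t_1t_2}p_{s_1s_2},\\
p_{s_1s_2}p_{s_3t_3}&\in\Z p_{s_1s_3}p_{s_2t_3}+\Z p_{s_2s_3}p_{s_1t_3},\\
p_{t_1t_2}p_{s_js_3}&\in\Z p_{s_jt_1}p_{s_3t_2}+\Z p_{s_jt_2}p_{s_3t_1}
\qquad(j=1,2).
\end{align*}
When $s_3=t_1$, the last line is just a $q$-commutation relation. Applying the
three lines in turn expresses $p_{s_1t_1}p_{s_2t_2}p_{s_3t_3}$ through the
other matchings of the $s_j$ with the $t_j$. These have smaller $\chi$ by the
rearrangement inequality.
\end{proof}

\begin{lemma}\label{rsk}
The number of admissible diagrams of a given shape $(\bn,\br)$ equals the
number of $\bn$-paths $\bh$ with $h_s\le r_s$ for all $s$.
\end{lemma}
\begin{proof}
We use the following form of the Robinson--Schensted--Knuth correspondence
\cite[\S4]{Kr}. Take points on a line, each an opener or a closer. Consider
multisets of arcs from openers to later closers, with a prescribed number of
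arcs at each point. Those with no three pairwise crossing arcs correspond
bijectively to sequences of partitions with at most two rows, from $\emptyset$
to $\emptyset$, in which an opener with $n$ arcs adds a horizontal strip of
size $n$ and a closer with $n$ arcs removes one.

Split each slot into an opener followed by a closer. Enhanced $3$-crossings
then become triples of pairwise crossing arcs. For the moment allow
\emph{loops}, which join the two halves of a slot $s$ and contribute $2$ to
$n_s$. A loop crosses nothing. Admissible diagrams with loops thus correspond
to sequences
\[
\emptyset=\mu^0\subseteq\kappa^1\supseteq\mu^1\subseteq\dots
\supseteq\mu^{3m}=\emptyset,\qquad
|\mu^s|=r_s,\quad 2|\kappa^s|=r_{s-1}+r_s+n_s,
\]
subject to the interlacing conditions
\begin{equation}\label{inter}
\kappa_1^s\ge\max(\mu_1^{s-1},\mu_1^s),\qquad
\min(\mu_1^{s-1},\mu_1^s)\ge\kappa_2^s\ge\max(\mu_2^{s-1},\mu_2^s).
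\end{equation}
On one side we may freely add loops at $s$. On the other we may freely increase
$\kappa^s_1$. Each such step raises $n_s$ by $2$ and fixes $\br$. By induction
on $\bn$, the diagrams without loops are as many as the sequences with equality
in the first condition of \eqref{inter} for every $s$.

Such a sequence is determined by the numbers $h_s=\mu^s_1-\mu^s_2$, which
satisfy $0\le h_s\le r_s$ and $h_s\equiv r_s\pmod 2$. The upper bound on
$\kappa_2^s$ becomes $n_s\le h_{s-1}+h_s$. The lower bound becomes
$n_s\ge|h_s-h_{s-1}|$ and $n_s\ge|r_s-r_{s-1}|$, and the latter holds already.
\end{proof}

\begin{proposition}\label{summand}
Choose a product $p^\Gamma$ for each admissible diagram of shape $(\bn,\br)$.
These products form a basis of a $\Z$-direct summand of $\cB$.
\end{proposition}
\begin{proof}
Let $\cC(\bn,\br)$ be the span of all products of that shape, and let $N$ be
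the number in Lemma \ref{rsk}. By Lemma \ref{straight}, the $N$ chosen products
span $\cC(\bn,\br)$.

We claim that $\cC(\bn,\bh)\subseteq\cC(\bn,\br)$ for every $\bn$-path
$\bh\le\br$. If $\bh\ne\br$, choose $s<t$ with $h_j<r_j$ for $s\le j<t$, and
with $h_{s-1}=r_{s-1}$ and $h_t=r_t$. Every diagram of shape $(\bn,\bh)$ then
has an arc $(u,s)$ ending at $s$ and an arc $(t,v)$ starting at $t$. By Lemma
\ref{straight}(a), $\cC(\bn,\bh)$ is spanned by products containing some
$p_{us}p_{tv}$ as a factor. By \eqref{pl}, this factor is a combination of
$p_{ut}p_{sv}$ and $p_{uv}p_{st}$. So $\cC(\bn,\bh)\subseteq\cC(\bn,\bh')$,
where $\bh'$ is obtained by adding $2$ to $h_s,\dots,h_{t-1}$. Parity gives
$\bh'\le\br$, and the claim follows by iteration.

Give $x_s$ degree $0$ and $y_s$ degree $s$. The generators of $\cB$ then
$q$-commute modulo terms of lower degree. So the top term of $p^\Gamma$ is a
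unit times the ordered monomial with factors $x_s,y_t$, for $(s,t)\in\Gamma$.
This monomial determines the shape of $\Gamma$, and is determined by it. The
paths $\bh\le\br$ thus give $N$ distinct monomials. Taking their coefficients
defines a map $\cB\to\Z^N$, which is surjective on $\cC(\bn,\br)$ by the claim
and triangularity. As $\cC(\bn,\br)$ has $N$ generators, the map restricts to
an isomorphism on it.
\end{proof}

\subsection{Balanced diagrams}
Call a diagram \emph{balanced} if, for every $i$, no arc starts at $i^-$, no
arc ends at $i^+$, and equally many arcs start and end at $i^0$. Equivalently,
\begin{equation}\label{bal}
r_s-r_{s-1}=-n_s,\ 0,\ n_s\qquad\text{for } s=i^-,\ i^0,\ i^+
\text{ respectively}.
\end{equation}
In this case $\bn$ determines $\br$. The multidegree of the diagram is defined
by $d_i=n_{i^-}+\frac12n_{i^0}+n_{i^+}$.

\begin{lemma}\label{count}
The number of admissible balanced diagrams of multidegree $\bd$ is
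$\dim(V_{d_1\lambda_1}\ot\dots\ot V_{d_m\lambda_1})^{\U}$.
\end{lemma}
\begin{proof}
The crystal of $V_{d\lambda_1}$ consists of the words $a_1\le\dots\le a_d$ in
the crystal of $V$ in which $0$ occurs at most once \cite{KM}. Describe a weight
by its level $r$ and its pairing $h$ with $\alpha_1^\vee$. It is dominant if
and only if $0\le h\le r$. By the tensor product rule for crystals, the
required dimension counts the standard monomials $M$ of multidegree $\bd$ and
weight zero with two properties: all partial sums of the weights of the factors
are dominant, and a factor $X_{i0}$ occurs only where $h\ge1$.

Let $\bn$ be the slot degree of $\xi(M)$, and let $(h_s,r_s)$ be the partial
sum after slot $s$. Then \eqref{bal} holds. Up to a unit, the part of $\xi(M)$
in slot $s$ is $y^jx^{n_s-j}$, where $0\le j\le n_s$ and
$h_s=h_{s-1}+n_s-2j$. Within a slot, $h$ first falls and then rises. The
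condition $h\ge0$ and the condition on $X_{i0}$ together say that
$j\le h_{s-1}$, that is, $n_s\le h_{s-1}+h_s$. Also $r-h$ first rises and then
falls, both weakly, so $h\le r$ need only be checked between slots.

These monomials therefore correspond to the balanced shapes $(\bn,\br)$ of
multidegree $\bd$ together with an $\bn$-path $\bh\le\br$. Now apply Lemma
\ref{rsk}.
\end{proof}

\section{Invariant theory of ${\rm U}_q(G_2)$}

\subsection{Elementary invariants}
Let $\gamma:V\to V\ot V$ be the module map determined by the highest weight
vector in the first line below. The other lines follow by applying $F_1$ and
$F_1F_2F_1$.
\begin{align*}
\gamma(w_3)={}&w_3w_0-q^{-2}w_2w_1+q^{-5}w_1w_2-q^{-6}w_0w_3,\\
\gamma(w_2)={}&q^{-1}w_3w_{-1}-q^{-2}w_2w_0+q^{-4}w_0w_2-q^{-6}w_{-1}w_3,\\
{[2]}\gamma(w_0)={}&q^{-2}w_3w_{-3}+q^{-1}w_2w_{-2}-q^{-4}w_1w_{-1}
+(q^{-4}-q^{-2})[2]w_0w_0\\
&+q^{-4}w_{-1}w_1-q^{-7}w_{-2}w_2-q^{-6}w_{-3}w_3.
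\end{align*}
To remove the denominator $[2]$ we adjoin an invariant vector $\one$, which
plays the role of the unit octonion. Let $T\subset V\oplus\CC(q)\one$ be the
lattice spanned by $\one$, the $w_a$ with $a\ne0$, and $z=w_0+\one/[2]$. It is
generated by $z$ as a $\U$-module, and the projection $\pi$ onto $V$ maps it
onto $W$. Define a module map $\delta$ by
\[
\delta(\one)=c,\qquad
\delta(v)=\gamma(v)-\frac{q^{-6}}{[2]}\,\one\ot v\quad(v\in V).
\]
Then $\delta(T)\subseteq T\ot W$, because
\begin{align*}
\delta(z)={}&(q^3-q+q^{-1})w_3w_{-3}+(1-q^2)w_2w_{-2}
+(q^{-1}-q^{-3})w_1w_{-1}\\
&+q^{-3}w_{-1}w_1-q^{-6}w_{-2}w_2
+\big((q^{-4}-q^{-2}-1)z+(q^{-1}-q^{-5})\one\big)\ot w_0.
\end{align*}
A subscript $1$ will indicate that a map acts on the first tensor factor. For
$l\ge2$ put
\[
\Omega_l=\pi_1\delta_1^{\,l-1}(\one)\in(W^{\ot l})^{\U},\qquad
\Xi_l=\gamma_1^{\,l-2}(c).
\]
Thus $\Omega_2=\Xi_2$, $\Omega_3=\Xi_3$ and
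$\Omega_4=\Xi_4-q^{-6}[2]^{-1}c\ot c$. In general $\Omega_l-\Xi_l$ is a
$\Z[1/[2]]$-combination of tensor products of shorter $\Xi$'s.

For $I=\{i_1<\dots<i_l\}$, let $\Omega^I\in A$ be obtained from $\Omega_l$ by
replacing $w_{a_1}\ot\dots\ot w_{a_l}$ with $X_{i_1a_1}\cdots X_{i_la_l}$. We
use the same notation for its image in $\ol A$.

\begin{lemma}\label{chain}
The invariant $\Omega^I$ has symbol
$p_{i_1^+i_2^0}\,p_{i_2^0i_3^0}\cdots p_{i_{l-1}^0i_l^-}$, which is read as
$p_{i_1^+i_2^-}$ if $l=2$. The coefficient of
$w_3\ot w_0^{\ot(l-2)}\ot w_{-3}$ in $\Omega_l$ is $q^4$.
\end{lemma}
\begin{proof}
In any term $w_{a_1}\ot\dots\ot w_{a_l}$ of $\Omega_l$, the partial sums of the
weights are weights of $T$. So $\ell_j=e(a_1)+\dots+e(a_j)\le1$ for all $j$.
The height of the term is
\[
3\sum_{j<l}(i_{j+1}-i_j)\ell_j-\sum_j|e(a_j)|.
\]
This equals $3(i_l-i_1)-2$ if $\ell_1=\dots=\ell_{l-1}=1$, and is smaller
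otherwise. We may therefore keep only the level $1$ part of the first tensor
factor at each stage. The relevant part of $c$ is
$q^4(w_3w_{-3}-q^{-1}w_2w_{-2})$, which gives $q^4$ times a minor. The relevant
part of $\delta$ is
\[
w_3\mapsto w_3w_0-q^{-2}w_2w_1,\qquad
w_2\mapsto q^{-1}w_3w_{-1}-q^{-2}w_2w_0.
\]
In slots $s<t$ the right hand sides become $q^{-1}p_{st}x_t$ and
$q^{-1}p_{st}y_t$. So each further application of $\delta_1$ adds a minor on
the left. The coefficient is read off from the same formulae.
\end{proof}

\subsection{A basis of the algebra of invariants}
A \emph{word} is a sequence $(I_1,\dots,I_n)$ of subsets of size at least two,
called its \emph{letters}. It stands for the product
$\Omega^{I_1}\cdots\Omega^{I_n}$. The diagram of a letter is the chain of arcs
$i_1^+\to i_2^0\to\dots\to i_{l-1}^0\to i_l^-$, and the diagram of a word is
the union of these chains. It is balanced. Conversely, a balanced diagram
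splits into chains once we match the incoming and outgoing arcs at each $i^0$.

For each admissible balanced diagram $\Gamma$, choose \emph{any} word with this
diagram, and let $\Omega^\Gamma$ be its product.

\begin{theorem}\label{basis}
The $\Omega^\Gamma$ form a basis of $\ol A_k$. The products
$\theta_L\Omega^\Gamma$, where $\Gamma$ has degree zero in every $i\in L$, form
a basis of $A_k$.
\end{theorem}
\begin{proof}
By Lemmas \ref{change} and \ref{lift}, it suffices to prove the first statement
for $k=\Z$. Fix a multidegree $\bd$. By Lemma \ref{chain} and Proposition
\ref{symbol}, $\Omega^\Gamma$ has symbol $p^\Gamma$. Different balanced shapes
have different slot degrees. Hence, by Proposition \ref{summand}, the
$\Omega^\Gamma$ of height $\omega$ give a basis of a direct summand of
$\cF_\omega/\cF_{\omega-1}$. It follows that the $\Omega^\Gamma$ of multidegree
$\bd$ form a basis of a direct summand of $\ol\cA_\bd$. This summand lies in
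$\ol A_\bd$ and has the same rank by Lemma \ref{count}. So it equals
$\ol A_\bd$.
\end{proof}

\subsection{The first fundamental theorem}
Put $\nu(I)=(|I|,\sum_{i\in I}2^i)$. Write $I\prec J$ if $(\min I,\nu(I))$ is
lexicographically smaller than $(\min J,\nu(J))$.

\begin{theorem}[FFT]\label{FFT}
Let $k$ be a commutative ring and let $q\in k$ be a unit.
\begin{enumerate}
\item For any total order, the ordered monomials in the $\theta_i$ and
$\Omega^I$ span $A_k$.
\item If $q^2+1$ is invertible, the $\prec$-ordered monomials in the $\theta_i$
and the $\Omega^I$ with $|I|\le4$ span $A_k$.
\item If $q^4-1$ is invertible, the $\theta_i$ and the $\Omega^I$ with
$|I|\le3$ generate $A_k$.
\item Let $k$ be a field. A minimal generating set is given by {\rm(3)} if
$q^4\ne1$, by {\rm(2)} if $q^2=1\ne-1$, and by {\rm(1)} if $q^2=-1$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{FFT}}
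We need one relation from the graphical calculus of $V$. Draw $c$ as a cup and
$\gamma$ as a trivalent vertex. The vertex is invariant under rotation, so
planar trivalent graphs define morphisms. Let $\mathsf E$ be the cap followed
by the cup. Let $\mathsf I$ and $\mathsf H$ be the endomorphisms of $V\ot V$
given by the trees of those shapes. Kuperberg's crossing relation \cite{Ku}
(see also \cite[\S4.2]{HZ}) reads
\begin{equation}\label{skein}
\check R^{\pm1}=\frac{q^{\pm3}}{[2]}\id+\frac{q^{\mp3}}{[2]}\mathsf E
+q^6\big(q^{\pm1}\mathsf H+q^{\mp1}\mathsf I\big).
\end{equation}
In our normalisation the bigon has value $-q^{-6}([7]-1)/[2]$, so our
$\mathsf H,\mathsf I$ are $-q^{-6}/[2]$ times those of \cite{HZ}.

Let $f,g$ be multilinear invariants on disjoint sets of indices. By
\eqref{rule3}, the picture of $fg$ is that of $f$ laid over that of $g$. In
particular $fg=gf$ if the two pictures do not cross. Bend the lower legs in
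\eqref{skein} up to the right. Then
$\check R,\check R^{-1},\id,\mathsf E,\mathsf I$ become
$\Omega^{24}\Omega^{13}$, $\Omega^{13}\Omega^{24}$, $\Omega^{14}\Omega^{23}$,
$\Omega^{12}\Omega^{34}$, $\Xi_4$ respectively. Eliminating $\mathsf H$ gives
\begin{equation}\label{four}
q^{-1}\Omega^{24}\Omega^{13}-q\,\Omega^{13}\Omega^{24}
=(q-q^{-1})\big(\Omega^{14}\Omega^{23}-[3]\Omega^{12}\Omega^{34}
-q^6[2]\Omega^{1234}\big).
\end{equation}
This is an integral form of a relation in \cite[\S5.5]{HZ}. It holds for any
four increasing indices.

\begin{lemma}\label{pentagon}
Assume that $[2]$ is invertible in $k$. Let $D_l$ be the span of the products
$fg$ of multilinear invariants on complementary non-empty subsets of
$\{1,\dots,l\}$, where $f$ involves the index $1$. Then $\Omega_l\in D_l$ for
all $l\ge5$.
\end{lemma}
\begin{proof}
We have $\Omega_l-\Xi_l\in D_l$ and $\gamma_1D_l\subseteq D_{l+1}$. So it
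suffices to show that $\Xi_5\in D_5$.

Place five legs around a disc, numbered modulo $5$. There are five planar
trivalent trees on them, and $\Xi_5$ is one of these. Let $Y_j$ be the tree
whose central vertex is joined to leg $j$. Consider the chord on $\{j-1,j+1\}$
and the tripod on the other three legs. They cross once. Resolve this crossing
by \eqref{skein}. The first two terms are products without crossings, so they
lie in $D_5$. The product is therefore congruent modulo $D_5$ to
\[
q^6\big(q^{\sigma}Y_{j-1}+q^{-\sigma}Y_{j+1}\big).
\]
By rotational symmetry, the sign $\sigma=\pm1$ depends only on which factor is
on top, and it changes when the factors are exchanged.

The product lies in $D_5$ when the factor containing leg $1$ is on top. That
factor is the chord for $j=2,5$ and the tripod for $j=1,3,4$. We obtain five
congruences $Y_{j+1}\equiv-q^{2\sigma_j}Y_{j-1}$, two with one sign $\sigma_j$
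and three with the other. Composing them gives $Y_j\equiv-q^{\pm2}Y_j$. Hence
every $Y_j$ lies in $D_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FFT}]
(1) Choose ordered words in Theorem \ref{basis}.

(2) By Lemma \ref{lift} we may work in $\ol A_k$. We claim that each of
\[
\Omega^J\quad(|J|\ge5),\qquad \Omega^J\Omega^I\quad(I\prec J)
\]
is a combination of words whose first letter is $\prec J$.

For $\Omega^J$, apply Lemma \ref{pentagon} and expand each $f$ in
$\prec$-ordered words by (1). The first letter then contains $\min J$ and is a
proper subset of $J$.

Next expand $\Omega^J\Omega^I$ in $\prec$-ordered words. If $\min I<\min J$,
each first letter has minimum $\min I$, as required. Suppose that
$\min I=\min J=i$. Each word then has exactly two letters $I'\preceq J'$
containing $i$, and they come first. Either $|I'|+|J'|<|I|+|J|$, or there are
no other letters and $\nu(I')+\nu(J')=\nu(I)+\nu(J)$. In both cases, in the
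lexicographic order,
\[
2\nu(I')\le\nu(I')+\nu(J')\le\nu(I)+\nu(J)<2\nu(J).
\]
So $I'\prec J$, which proves the claim.

A word which is not ordered, or has a letter of size at least $5$, is thus a
combination of lexicographically smaller words. There are finitely many words
of each multidegree, so (2) follows.

(3) This follows from (2) and \eqref{four}.

(4) The generators are non-zero and have distinct multidegrees. It suffices to
show that none of those listed is a combination of products of invariants of
positive degree. This is clear in degrees $2$ and $3$, since $W_k$ has no
non-zero invariants.

Let $q^2=1$ and $I=\{1,2,3,4\}$. By \eqref{four}, the products of this
multidegree are spanned by $\Omega^{12}\Omega^{34}$, $\Omega^{13}\Omega^{24}$
and $\Omega^{14}\Omega^{23}$. These three and $\Omega^{1234}$ are independent
by Theorem \ref{basis}. Other sets of size $4$ are treated identically.

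Finally let $q^2=-1$, so that $[2]=0$. The coefficient of $w_0$ is then a
module map $\eta:W_k\to k$. Put $\Lambda=\id\ot\eta^{\ot(l-2)}\ot\id$. By Lemma
\ref{chain}, $\Lambda(\Omega_l)\ne0$. Now let $fg$ be a product of multilinear
invariants on complementary non-empty subsets of $\{1,\dots,l\}$. By naturality
of the braiding, $\Lambda(fg)$ is computed by applying the maps $\eta$ to $f$
and $g$ separately. One of them contains at most one of the legs $1$ and $l$.
Applying $\eta$ to all but one of its legs gives an invariant of $W_k$, which
is zero. Hence $\Lambda(fg)=0$, and $\Omega_l$ is not a combination of
products.
\end{proof}

\subsection{Further structural properties}

\subsubsection{The second fundamental theorem}
The \emph{key} of a word with diagram $\Gamma$ of shape $(\bn,\br)$ is the pair
$(\omega(\bn),\chi(\Gamma))$. Keys are ordered lexicographically, and they add
under concatenation. The following straightening rules hold in $\ol A$.
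\begin{enumerate}
\item[(S1)] Two words with the same diagram agree up to a power of $q$, modulo
basis elements of smaller key.
\item[(S2)] A word whose diagram is not admissible is a combination of basis
elements of smaller key.
\end{enumerate}
Indeed, Lemma \ref{straight} gives both statements for the symbols. What
remains is an invariant in $\cF_{\omega-1}$, where $\omega$ is the height of
the word. As the symbols of the basis elements are independent, it is a
combination of basis elements of smaller height.

\begin{theorem}[SFT]\label{SFT}
For any $k$ and $q$, the algebra $A_k$ is presented by the generators
$\theta_i,\Omega^I$ and the following relations:
\begin{enumerate}[(a)]
\item $\theta_i$ is central, $\theta_i^2=0$, and $\theta_i\Omega^I=0$ for
$i\in I$;
\item the expansion of each product of two or three $\Omega$'s in the basis of
Theorem \ref{basis}.
\end{enumerate}
\end{theorem}
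\begin{proof}
It suffices to show that the basis monomials span the algebra with this
presentation. By (a) and induction on the degree, we may work modulo the
$\theta_i$. Then (S1) and (S2) hold for words of at most three letters.

Two words with the same diagram differ only in the order of the letters and in
the matchings of arcs at the slots $i^0$. They are therefore connected by two
kinds of moves on adjacent letters: exchanging the letters, and exchanging
their tails after a common interior element. So the two words agree up to a
unit, modulo words of smaller key.

An enhanced $3$-crossing involves at most three letters. We can make these
adjacent and apply (S2) to them. Induction on the key, within a fixed
multidegree, finishes the proof.
\end{proof}

\begin{corollary}\label{eight}
Over $\CC(q)$, the ideal of relations among the quadratic and cubic generators
is generated in degrees at most $8$. For $m\ge4$ a relation of degree $8$ is
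needed.
\end{corollary}
\begin{proof}
The minimal relations of a connected graded algebra are counted by
${\rm Tor}_2$. In each degree the bar complex of $A$ is a finite complex of
free $\Z$-modules. So ${\rm Tor}_2$ over $\CC(q)$ is no larger than over $\CC$
at $q=1$. Schwarz \cite{S} proved that $\CC[(\CC^7)^m]^{G_2}$ has generators of
degree at most $4$ and relations of degree at most $8$. At $q=1$ our algebra is
its quotient by the $\theta_i^2$ and the $\theta_i\Omega^I$ with $i\in I$ and
$|I|\le4$. The commutators of the generators also have degree at most $8$. This
gives the upper bound.

For the lower bound it suffices to consider $\ol A$ with $m=4$, in multidegrees
at most $\bd=(2,2,2,2)$. Here distinct ordered words have distinct diagrams.
The only possible enhanced $3$-crossing is
$(1^+,3^-),(2^0,3^0),(2^+,4^-)$. So all ordered words are basis elements,
except for the word $M$ with letters $13$, $1234$, $24$.

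Every three-letter word of multidegree $\bd$ has key at most that of $M$. To
see this, note that its height is $3\sum(\max I-\min I)-6\le15$. Equality means
that all three letters pass from $\{1,2\}$ to $\{3,4\}$. The diagram then
consists of $(1^+,2^0)$, $(3^0,4^-)$ and a matching of $1^+,2^0,2^+$ with
$3^-,3^0,4^-$. Among these, $M$ has the largest $\chi$.

Now impose only the rules (S1) which reorder two letters. They have degree at
most $7$. The two reductions of an overlap differ by a combination of ordered
words of strictly smaller key. This combination does not involve $M$ and
vanishes in $\ol A$, so it is zero. By the diamond lemma \cite{B}, all ordered
words of multidegree at most $\bd$ remain independent. These rules therefore
give all relations below $\bd$, but not the relation (S2) for $M$.
\end{proof}

\subsubsection{Invariants of octonions}
Let $k$ be an algebraically closed field, let $\OO$ be the octonion algebra
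over $k$ with norm $\mathrm n$ and trace $\tr$, and let $G_2={\rm Aut}(\OO)$.

\begin{corollary}\label{oct}
In every characteristic, $k[\OO^m]^{G_2}$ is generated by the norms
$\mathrm n(o_i)$ and the traces
$\tr(o_{i_1}(o_{i_2}(\cdots o_{i_l})))$ with $l\ge1$ and $i_1<\dots<i_l$.
\end{corollary}
\begin{proof}
Take $q=1$. Then $\U$ acts through the hyperalgebra of $G_2$, which has the
same invariants as $G_2$. In Zorn's model, the traceless integral octonions
have a basis of six vectors of non-zero weight together with
$o={\rm diag}(1,-1)$. They form the Weyl lattice, so $W_k$ is the space of
linear forms on the traceless octonions.

The algebra $H_k$ is the quotient of the symmetric algebra of $W_k$ by the
single quadric \eqref{rule2}. That quadric is invariant over $\mathbb Z$, so it
equals $-\mathrm n$. Thus $\ol\cA_k$ is the quotient of $k[\OO^m]$ by the
regular sequence of invariants $\tr(o_i),\mathrm n(o_i)$. Filter by the powers
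of the ideal they generate. The associated graded ring is a polynomial ring
over $\ol\cA_k$ in invariant variables. As in Lemma \ref{lift}, it is enough to
show that the traces generate $\ol A_k$.

Let $\tau^I\in\ol A_k$ be the trace attached to $I$, where $|I|\ge2$. It
vanishes on a sequence of weight vectors unless all partial sums of their
weights are weights of $\OO$. The height computation in Lemma \ref{chain}
therefore applies, and $\tau^I$ has a symbol of the same slot degree as
$\Omega^I$. This symbol is non-zero, since $\tau^I(u,o,\dots,o,v)=\pm1$ for
basis vectors $u,v$ of opposite non-zero weights. The chain of $I$ is the only
balanced diagram of that slot degree, and symbols remain independent over $k$
by Proposition \ref{summand}. So $\tau^I$ is a non-zero multiple of $\Omega^I$
plus products of $\Omega^J$ with $|J|<|I|$. The result follows from Theorem
\ref{FFT}(1) by induction on $|I|$.
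\end{proof}

\subsubsection{Comments}\label{comments}
Let $k$ be a field with $q^2\ne-1$. The set in Theorem \ref{FFT}(2) is a PBW
set in the sense of \cite{HZ}. Its quadratic and cubic members cannot be
omitted. Nor can a quartic member, since its multidegree has dimension $4$ and
contains only three other ordered monomials. For $m\ge4$, the same count shows
that every PBW set of linearly independent multihomogeneous invariants has a
member of degree $4$. So the bound $4$ is optimal, and elements of degrees $5$
and $6$ are not needed.

When $[2]$ is invertible, $\Xi_l$ has the same symbol as $\Omega_l$ and may
replace it in Theorems \ref{basis} and \ref{FFT}. Up to scalars, the PBW set
then consists of the invariants $\Phi,\Psi,\Upsilon$ of \cite{HZ}.

We have not used the spanning set of acyclic trivalent graphs in
\cite[\S4.3]{HZ}. For graphs without crossings that statement needs amending:
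there are $34$ planar trivalent forests with six legs, whereas
$\dim(V^{\ot6})^{\U}=35$. Theorem \ref{FFT} gives a proof of the generic FFT
which is independent of it.

The lower terms of the relations in Theorem \ref{SFT} are determined by a
finite triangular computation, and we have no closed formula for them. We also
leave open whether the bound in Corollary \ref{eight} holds at every
specialisation with $q^2\ne-1$.

\end{document}
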